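\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newenvironment{pf}{\begin{proof}[\normalfont\scshape Proof]}{\end{proof}}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eV}{\mathbb{V}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\sP}{\mathsf{\Phi}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\eX}{\mathfrak{X}}
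\newcommand{\calO}{\mathcal{O}}
\newcommand{\eL}{\mathcal{L}_{\hbar,\tau}(\g)}
\newcommand{\Eht}{\mathcal{E}_{\hbar,\tau}(\g)}
\newcommand{\ReL}{\operatorname{Rep}(\Eht)}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fd}{finite--dimensional }

\begin{document}

\title[Dynamical highest weights]
{Elliptic quantum groups and their dynamical highest weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra, $E$ an elliptic curve, and $\Eht$ the
corresponding elliptic quantum group. Gautam and Toledano Laredo classified the
irreducible \fd representations of $\Eht$ under two hypotheses: the Cartan
currents do not depend on the dynamical parameter, and $\hbar$ has infinite
order in $E$. We remove the first hypothesis, and with it every periodicity
condition in the dynamical parameter. An irreducible representation is then
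determined by elliptic Drinfeld polynomials defined over a function field,
together with a simple difference module. In the periodic category of Gautam
and Toledano Laredo, the first hypothesis can be achieved by a change of gauge
on every object if, and only if $\hbar$ is real, and on every irreducible
object if, and only if $\hbar$ is real or $\g=\sltwo$. We also remove the second
hypothesis, by classifying the irreducible integrable representations in
category $\calO$ for every $\hbar$ at which the relations are non--degenerate,
and every symmetrisable Kac--Moody algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Let $\g$ be a \fd complex simple Lie algebra, with Cartan subalgebra $\h$,
simple roots $\{\alpha_i\}_{i\in\bfI}$ and root lattice $Q$. Fix an elliptic
curve $E=\C/\Lambda$, $\Lambda=\Z+\tau\Z$, and $\hbar\in\C$. In \cite{GTL},
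Gautam and Toledano Laredo define a category $\ReL$ of representations of the
elliptic quantum group of $\g$. Its objects carry half--currents
$\Phi_i(u,\lambda),\eX_i^\pm(u,\lambda)$, which depend on a spectral variable
$u\in\C$ and a dynamical variable $\lambda\in\h^*$.

Their classification concerns the full subcategory $\eL$ on which the $\Phi_i$
are independent of $\lambda$, and assumes that $\hbar$ has infinite order in
$E$. It states that the irreducible objects $\eV(\bfb)$ of $\eL$ are labelled by
$\bfI$--tuples $\bfb$ of effective divisors on $E$, the elliptic Drinfeld
polynomials. The purpose of this paper is to lift both restrictions.

Our classification is proved for all symmetrisable Kac--Moody algebras. In this
introduction $\g$ is of finite type. In \ref{i:main} and \ref{i:periodic},
$\hbar$ has infinite order, and representations are \fd with integral weights.

\subsection{}\label{i:main}

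Let $\M$ be the field of meromorphic functions on $\h^*$, and $\K\subset\M$ the
subfield of $\hbar Q$--periodic ones. A representation is naturally an
$\M$--vector space on which the currents act by difference operators, and
irreducibility is understood over $\M$.

A {\em difference module} is a \fd $\M$--vector space with commuting bijections
$\{T_i\}_{i\in\bfI}$, where $T_i$ is semilinear with respect to the translation
by $\hbar\alpha_i$. It has {\em coefficients} in a finite extension $\F$ of $\K$
if it is endowed with a $\K$--algebra map from $\F$ to its endomorphisms.

\begin{thm}
Allow the currents to be arbitrary meromorphic functions of $\lambda$. Then the
isomorphism classes of irreducible representations are in bijection with the
pairs $(\bfb,M)$, where
\begin{itemize}
\item $\bfb$ is a Galois orbit of $\bfI$--tuples of effective divisors on
$E(\overline{\K})$,
\item $M$ is an isomorphism class of simple difference modules with
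coefficients in the field of definition $\K(\bfb)$.
\end{itemize}
If $\g=\sltwo$, there is exactly one $M$ for each $\bfb$.
\end{thm}

The representations of \cite{GTL} are those for which $\bfb$ is defined over
$\C$ and $M=\M$. In general the roots of the Drinfeld polynomials move with
$\lambda$, and may be algebraic over $\K$. Difference modules cannot be avoided,
since they are the same as representations concentrated in weight zero.

\subsection{}\label{i:periodic}

The objects of $\ReL$ are also subject to periodicity conditions in $\lambda$,
recalled in \ref{s:compare}. Our second result determines when $\eL$ accounts
for all of them.

\begin{thm}\hfill
\begin{enumerate}
\item Every irreducible object of $\ReL$ is isomorphic to $\eV(\bfb)\otimes M$,
for a unique tuple $\bfb$ of effective divisors on $E(\C)$ and a unique simple
difference module $M$.
\item The inclusion $\eL\subset\ReL$ is an equivalence if, and only if
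$\hbar\in\R$.
\item It induces a bijection on irreducibles if, and only if $\hbar\in\R$ or
$\g=\sltwo$. In all other cases, for every $\bfb$ and $n\geq1$, $\ReL$ contains
uncountably many non--isomorphic irreducibles $\eV(\bfb)\otimes M$ with
$\dim M=n$.
\end{enumerate}
\end{thm}

\subsection{}\label{i:torsion}

When $\hbar$ has finite order, the condition which singles out Drinfeld
polynomials disappears. Set $\hbar_i=\hbar(\alpha_i,\alpha_i)/2$. As in the body
of \cite{GTL}, representations are now required to be integrable and in
category $\calO$. Their weights are arbitrary.

\begin{thm}
Assume that $\hbar$ has finite order in $E$, and that no $\hbar_i$ lies in
$\Lambda$. The irreducible objects of $\eL$ are classified by the pairs
$(\mu,D)$, where $\mu\in\h^*$ and $D=(D_i)_{i\in\bfI}$ is any tuple of divisors
on $E$ such that $D_i$ has degree $0$ and sum $-\hbar(\mu,\alpha_i)$.
\end{thm}

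Theorems \ref{i:main} and \ref{i:torsion} are special cases of Theorem
\ref{s:class}, which treats all $\hbar$ and all dependences on $\lambda$ at once.

\subsection{}

The proof does not use the functor from quantum loop algebras constructed in
\cite{GTL}. It has three steps.
\begin{itemize}
\item[1.] The principal parts of the currents satisfy relations which do not
involve $\lambda$. We construct highest weight modules for these relations
directly, one weight space at a time.
\item[2.] Their matrix coefficients are iterated residues. A perturbation makes
all the relevant poles simple, and this yields the integrability criterion.
\item[3.] A dynamical highest weight is a family of ordinary ones indexed by
$\lambda$. We glue the corresponding modules into a meromorphic family, and
describe the possible highest weights by Galois descent.
\end{itemize}
Theorem \ref{i:periodic} requires in addition that, for real $\hbar$, periodic
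difference modules be trivial (Theorem \ref{s:trivial}).

Two questions are not settled here. When $\hbar$ is not real and the rank is at
least two, we do not describe all the $M$ for which $\eV(\bfb)\otimes M$ has a
basis satisfying the periodicity conditions. When $\hbar$ has finite order, we
prove that the irreducible representations are \fd only for $\g=\sltwo$ and for
the odd orders of Proposition \ref{s:BK}.

\subsection{Earlier classifications}

Felder and Varchenko \cite{FV} initiated the highest weight theory for $\sltwo$.
For $\mathfrak{sl}_N$ and $\hbar$ of infinite order, Zhang \cite{Zh} classified
the irreducibles in a category $\calO$ on which the Cartan currents are assumed
to be triangular, with diagonal entries independent of $\lambda$. We follow
\cite{EV,Zh} in working over $\M$. Konno and Motegi \cite{KM} attach Drinfeld
polynomials to level zero representations of
$U_{q,p}(\widehat{\mathfrak{sl}}_N)$, and Yang and Zhao \cite{YZ} construct
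highest weight modules from quiver varieties. Theorem \ref{i:torsion} is an
elliptic counterpart of the classification of diagonal modules at odd roots of
unity by Beck and Kac \cite{BK}.

\subsection{Residues and difference equations}

The passage to principal parts is taken from \cite[\S4.4]{GTL}; see also
\cite{Yo}. For quantum loop algebras, the role of rational highest weights was
established by Mukhin and Young \cite{MY}. Integral formulae for pairings of
currents go back to Enriquez \cite{En}, wheel conditions to Feigin and Odesskii
\cite{FO}, and Negu\c{t} \cite{Ne} describes simple modules by iterated
residues. Section \ref{sec:constant} adapts these ideas. Theorem \ref{s:trivial}
extends to several variables the vector bundle method of Praagman \cite{Pr}, and
its treatment of divisors is modelled on the Ore--Sato theorem on hypergeometric
terms.

\subsection{Outline of the paper}

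Section \ref{sec:def} contains the definitions. Sections \ref{sec:local},
\ref{sec:constant} and \ref{sec:dynamical} carry out Steps 1, 2 and 3. Section
\ref{sec:diff} is about difference modules, and Section \ref{sec:periodic}
proves Theorem \ref{i:periodic}.

\section{Elliptic quantum groups}\label{sec:def}

\subsection{}\label{s:notation}

Let $\g$ be the Kac--Moody algebra of a symmetrisable Cartan matrix
$(a_{ij})_{i,j\in\bfI}$. Its Cartan subalgebra is $\h$, and $\h^*$ carries a
non--degenerate form with $(\alpha_i,\alpha_j)=d_ia_{ij}$, $d_i\in\Z_{>0}$. Set
\[
P^\vee=\{\gamma\in\h^*:(\gamma,\alpha_i)\in\Z\text{ for all }i\}\supset Q,\qquad
\hbar_{ij}=\tfrac{\hbar}{2}(\alpha_i,\alpha_j),\qquad \hbar_i=\hbar_{ii}.
\]
Our only standing assumption is that $\hbar_i\notin\Lambda$ for all $i$. Without
it, the left--hand side of (E5) below vanishes. The sign $\equiv$ denotes
congruence modulo $\Lambda$.

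Let $\theta$ be the odd theta function of $\Lambda$, with $\theta'(0)=1$. Write
$\e(z)=e^{2\pi\iota z}$ and
\[
\kappa(u,s)=\frac{\theta(u+s)}{\theta(u)\theta(s)},\qquad
g_{ij}(u)=\frac{\theta(u+\hbar_{ij})}{\theta(u-\hbar_{ij})}.
\]
A function $f(u)$ has {\em multiplier} $s$ if $f(u+1)=f(u)$ and
$f(u+\tau)=\e(-s)f(u)$. An example is $\kappa(u,s)$. We use the following
classical facts. An entire function with multiplier $s\notin\Lambda$ is zero. An
entire function with the same automorphy factors as $\theta(u+s)$ is
proportional to it. Non--zero meromorphic functions with multiplier $s$, up to
scalars, correspond to divisors on $E$ of degree $0$ and sum $-s$.

A point is {\em generic} if it lies outside a suitable countable union of
analytic hypersurfaces. In $\h^*$, this union is always taken to be stable
under $\hbar Q$.

\subsection{The category $\calO$}\label{s:O}

We denote the variable in $\h^*$ by $y$. An operator between $\M$--vector spaces
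has {\em shift} $\beta\in Q$ and {\em matrix} $z(y)$ if, in given bases, it is
$f(y)\mapsto z(y)f(y-\hbar\beta)$.

A {\em representation} is a graded $\M$--vector space
$V=\bigoplus_{\mu\in\h^*}V_\mu$, with \fd weight spaces and weights bounded above
by finitely many elements of $\h^*$, together with operators
$\sP_i(u),\sX_i^+(u),\sX_i^-(u)$ of shifts $\alpha_i,0,\alpha_i$. Their matrices
on $V_\mu$ are meromorphic in $(u,y)$, with respective multipliers
\[
\hbar(\mu,\alpha_i),\qquad s_i^+=(y+\hbar\mu,\alpha_i)+\hbar_i,\qquad
s_i^-=-(y,\alpha_i)+\hbar_i .
\]
The following relations are imposed on $V_\mu$, with $a=\pm\hbar_{ij}$.
\begin{itemize}
\item[(E1)] The $\sP_i(u)$ commute, and are invertible for generic $u$.
\item[(E2)] $\sP_i(u)$ has weight $0$, and $\sX_i^\pm(u)$ has weight
$\pm\alpha_i$.
\item[(E3)] With $t=s_j^\pm-2a$,
\[
\sP_i(u)\sX_j^\pm(v)\sP_i(u)^{-1}=
\frac{\theta(u-v+a)}{\theta(u-v-a)}\sX_j^\pm(v)
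+\theta(2a)\kappa(v-u+a,t)\sX_j^\pm(u-a).
\]
\item[(E4)] Let $\lambda_i=s_i^\pm+\hbar_{ij}$, $\lambda_j=s_j^\pm+\hbar_{ij}$,
and let $Y(u,v)$ be the matrix of
\[
\theta(u-v-a)\sX_i^\pm(u)\sX_j^\pm(v)-\theta(u-v+a)\sX_j^\pm(v)\sX_i^\pm(u).
\]
Then
\[
\theta(\lambda_i+\lambda_j)Y(u,v)=\theta(v-u+\lambda_j)Y(u,u+\lambda_i)
+\theta(u-v+\lambda_i)Y(v+\lambda_j,v).
\]
\item[(E5)] With $t=s_i^+-2\hbar_i$,
\[
\theta(\hbar_i)[\sX_i^+(u),\sX_j^-(v)]=
\delta_{ij}\bigl(\kappa(u-v,t)\sP_i(v)+\kappa(v-u,s_i^-)\sP_i(u)\bigr).
\]
\end{itemize}
Morphisms are graded $\M$--linear maps which commute with these operators. This
defines an abelian category $\calO$. A subobject is a graded $\M$--subspace
stable under the operators for generic $u$, and {\em irreducible} means simple in
$\calO$. We call $V$ {\em integrable} if, for all $\mu$ and $i$,
$V_{\mu-n\alpha_i}=0$ for $n\gg0$.

\subsection{The periodic category}\label{s:compare}

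Given a weight basis of $V$, define the currents of \cite{GTL} by declaring that
the matrices of $\sP_i(u),\sX_i^+(u),\sX_i^-(u)$ on $V_\mu$ are
\[
\Phi_i\bigl(u,y+\tfrac\hbar2(\mu-\alpha_i)\bigr),\qquad
\eX_i^+\bigl(u,y+\hbar\mu+\tfrac\hbar2\alpha_i\bigr),\qquad
\eX_i^-\bigl(u,-y+\tfrac\hbar2\alpha_i\bigr).
\]
Substitution turns (E1)--(E5) into the relations of \cite[\S2.3]{GTL}. A
morphism $\varphi(\lambda)$ of \cite[\S2.4]{GTL} becomes the linear map with
matrix $\varphi(y+\hbar\mu/2)$ on $V_\mu$. Thus $\ReL$ is the full subcategory of
$\calO$ formed by the integrable representations with a weight basis in which
\begin{itemize}
\item[(P1)] all currents are $P^\vee$--periodic in $\lambda$;
\item[(P2)] the polar set of each $\eX_i^\pm$ is stable under
$\Lambda\times(P^\vee+\tau P^\vee)$.
\end{itemize}
The subcategory $\eL$ is obtained by requiring further that $\Phi_i$ be
independent of $\lambda$.

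\begin{rem}\hfill
\begin{enumerate}
\item For $i\neq j$, (E5) says that $\eX_i^+(u,\lambda_1)$ and
$\eX_j^-(v,\lambda_2)$ commute, with the appropriate shifts, when
$\lambda_1+\lambda_2=\hbar\mu+\frac\hbar2(\alpha_i-\alpha_j)$. The factor
$\frac12$ is missing in \cite[\S2.3]{GTL}. It is needed for the relation to be
preserved by the changes of gauge of \cite[\S2.4]{GTL}. In the representations
constructed there, and in our counterexamples, these currents commute for all
$\lambda_1,\lambda_2$.
\item In \cite{GTL}, $\lambda$ lies in the span of the roots. We let it range
over $\h^*$, which is the same when the Cartan matrix is invertible.
\item In \cite{GTL}, irreducibility refers to complex subspaces in the given
basis. Outside $\eL$ that notion is not invariant under isomorphism. On $\eL$,
ours leads to the same list (Corollary \ref{s:conseq}).
\item Integrality of weights is tacit in \cite{GTL}. The axioms also allow
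one--dimensional objects with $\hbar(\mu,\alpha_i)=m_i+n_i\tau$ and
$\Phi_i(u)=\e(-n_iu)$. Theorem \ref{s:class} includes them.
\end{enumerate}
\end{rem}

\subsection{Difference modules}\label{s:diffmod}

We define $\K$ and difference modules as in \ref{i:main}, so that $T_i$ has
shift $\alpha_i$. We write $t_i(y)$ for its matrix, and $T_\beta$, $\beta\in Q$,
for the resulting action of $Q$. Invariant vectors which are independent over
$\K$ are independent over $\M$, as one sees by applying the $T_i$ to a shortest
relation. In particular, the endomorphisms of a difference module form a \fd
$\K$--algebra. A difference module is {\em trivial} if it has a basis of
invariant vectors. One of rank one with constant $t_i$ is trivial, the invariant
vector being the exponential of a linear form.

\section{Local modules}\label{sec:local}

\subsection{}\label{s:local}

Fix a set $S\subset\C$ of representatives of $E$. By a {\em distribution} we mean
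a linear map from $\C[v]$ to a \fd space which vanishes on a non--zero ideal. It
is a finite combination of derivatives at the points of its support, so it can
be evaluated on any function holomorphic near that support. The same applies in
several variables.

A {\em local module} is an $\h^*$--graded complex vector space $L$, with \fd
weight spaces and weights bounded above as in \ref{s:O}. It carries meromorphic
operators $\Phi_i(u)$ of weight $0$, and operators $x_i^\pm(f)$ of weight
$\pm\alpha_i$ which, on each weight space, are distributions supported in $S$.
We require the following, where
$\phi_i(f)=\theta(\hbar_i)^{-1}\sum_{b\in S}\Res_{u=b}f(u)\Phi_i(u)$.
\begin{itemize}
\item[(L1)] The $\Phi_i(u)$ commute, are generically invertible, and have
multiplier $\hbar(\mu,\alpha_i)$ on $L_\mu$.
\item[(L2)] $\Phi_i(u)x_j^\pm(f)=x_j^\pm\bigl(g_{ij}(u-\cdot)^{\pm1}f\bigr)
\Phi_i(u)$.
\item[(L3)] $[x_i^+(f),x_j^-(f')]=\delta_{ij}\phi_i(ff')$.
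\item[(L4)] As distributions in $(v,w)$,
\[
\theta(v-w\mp\hbar_{ij})x_i^\pm(v)x_j^\pm(w)=
\theta(v-w\pm\hbar_{ij})x_j^\pm(w)x_i^\pm(v).
\]
\end{itemize}

\subsection{}\label{s:half}

\begin{prop}
If $L$ is a local module, the operators on $\M\otimes L$ with matrices
\begin{equation}\label{eq:half}
\Phi_i(u)\qquad\text{and}\qquad x_i^\pm\bigl(\kappa(u-\cdot,s_i^\pm)\bigr)
\end{equation}
define a representation.
\end{prop}

The second matrix in \eqref{eq:half} is the unique function $X(u)$ with
multiplier $s_i^\pm$ such that $\sum_{b\in S}\Res_{u=b}f(u)X(u)=x_i^\pm(f)$ for
all $f$. Relations (E1) and (E2) are clear. We check the others at a generic $y$.

\subsection{Proof of (E3) and (E5)}

For generic $u$, both sides of (E3) have multiplier $t$ in $v$. The poles of the
two terms on the right at $v=u-a$ cancel. By (L2), the two sides have the same
principal parts at the points of $S$. Hence they are equal.

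For $i\neq j$, (E5) follows from (L3). For $i=j$, (L3) shows that its left--hand
side is the sum of the residues of
\[
\kappa(u-w,t)\,\kappa(v-w,s_i^-)\,\Phi_i(w)
\]
at the poles $w\in S$ of $\Phi_i$. This function of $w$ is elliptic, because
$t+s_i^-=\hbar(\mu,\alpha_i)$. The sum is therefore the opposite of the sum of
the residues at $w=u$ and $w=v$, which is the right--hand side.

\subsection{Proof of (E4)}

The function $Y$ transforms like $\theta(u-v+\lambda_i)$ in $u$, and like
$\theta(v-u+\lambda_j)$ in $v$. By (L4), the coefficients of its principal part
at $u=b\in S$ are entire in $v$. The leading one is thus proportional to
$\theta(v-b+\lambda_j)$. By induction on the order of the pole, the principal
part coincides with that of $\theta(v-u+\lambda_j)p_b(u)$, for some polynomial
$p_b$ in $(u-b)^{-1}$.

Let $P(u)$ have multiplier $\lambda_i+\lambda_j$ and principal parts $p_b$. Then
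$Y-\theta(v-u+\lambda_j)P(u)$ is entire in $u$ and transforms like
$\theta(u-v+\lambda_i)$. Hence
\[
Y(u,v)=\theta(v-u+\lambda_j)P(u)+\theta(u-v+\lambda_i)P_1(v)
\]
for some $P_1$. Setting $v=u+\lambda_i$ computes $P$, setting $u=v+\lambda_j$
computes $P_1$, and (E4) follows. \qed

\subsection{Highest weight modules}\label{s:hw}

Let $\mu\in\h^*$, and let $B=(B_i(u))$ be operators on a \fd complex space $U$
which satisfy (L1) in weight $\mu$. Let $\Sigma_1\subset S$ represent their
poles, and let $\Sigma_{n+1}\subset S$ represent
$\Sigma_n\cup\bigcup_{k,l}(\Sigma_n-\hbar_{kl})$.

\begin{prop}
There is a local module $L=L(\mu,B)$ with $L_\mu=U$ and $\Phi_i|_U=B_i$, which
is generated from $U$ by the $x_i^-$, and in which the common kernel of the
$x_i^+$ is $U$. It is unique up to a unique isomorphism which is the identity
on $U$.

Let $L_n$ be the sum of the $L_{\mu-\beta}$ with $\beta$ of height $n$. Then
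$\Sigma_n$ contains the poles in $S$ of $\Phi_i$ on $L_{n-1}$, and the support
of $x_i^\pm$ between $L_{n-1}$ and $L_n$.
\end{prop}

\begin{pf}
Set $L_0=U$, on which $x_i^+=0$. Suppose that $L_0,\dots,L_n$ have been
constructed. Consider the space of tuples $\xi=(\xi_i)_{i\in\bfI}$ of
$L_n$--valued distributions, with the operators
\[
x_i^+(f)\xi=\xi_i(f),\qquad
(\Phi_k(u)\xi)_i(f)=\Phi_k(u)\,\xi_i\bigl(g_{ki}(u-\cdot)^{-1}f\bigr).
\]
For $w\in L_n$, define the tuple $x_j^-(f')w$ by
\[
(x_j^-(f')w)_i(f)=x_j^-(f')x_i^+(f)w+\delta_{ij}\phi_i(ff')w ,
\]
and let $L_{n+1}$ be the span of these tuples. These formulae are forced by (L2)
and (L3), which proves uniqueness.

By induction, the last expression vanishes if $f$ or $f'$ lies in a fixed ideal
with zeros in $\Sigma_{n+1}$. So $L_{n+1}$ is finite--dimensional, and the new
$x_i^\pm$ are distributions supported in $\Sigma_{n+1}$. Using (L2) on $L_n$, we
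find
\begin{multline*}
(\Phi_k(u)x_j^-(f')w)_i(f)\\
=\Bigl(x_j^-\bigl(g_{kj}(u-\cdot)^{-1}f'\bigr)x_i^+(f)
+\delta_{ij}\phi_i\bigl(g_{kj}(u-\cdot)^{-1}ff'\bigr)\Bigr)\Phi_k(u)w .
\end{multline*}
This is (L2) for $x_j^-$, and shows that $\Phi_k(u)$ preserves $L_{n+1}$. The
formula defining $\Phi_k(u)$ gives (L1), (L2) for $x_i^+$, and the location of
the poles. Relation (L3) holds by definition.

It remains to prove (L4). Clearing denominators in (L2) and taking residues in
$u$ shows that (L4) holds when either of $x_i^\pm,x_j^\pm$ is replaced by the
corresponding $\phi$. By (L3), the difference $\rho^\pm$ of the two sides of (L4)
therefore commutes with all $x_k^\mp(f)$. As $\rho^+$ kills $U$, it is zero. By
induction on $n$, $\rho^-L_n$ is killed by all $x_k^+$, so $\rho^-=0$ as well.
\end{pf}

\subsection{}\label{s:P2}

\begin{lem}
Let $L$ be a local module. If $L=L(\mu,B)$, or if $\hbar$ has infinite order,
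then $\M\otimes L$ satisfies {\rm(P1)} and {\rm(P2)}.
\end{lem}

\begin{pf}
We have $\eX_i^\pm(u,\lambda)=x_i^\pm(\kappa(u-\cdot,(\lambda,\alpha_i)))$, so
(P1) is clear. This function has poles along the $\Lambda$--translates in $u$ of
the support of $x_i^\pm$. Its other possible poles are the hyperplanes
$(\lambda,\alpha_i)=m+n\tau$, with residue $\e(-nu)x_i^\pm(\e(n\,\cdot))$. It
suffices to show that if one such residue vanishes on $L$, then $x_i^\pm=0$.

By (L3), the vanishing gives $\phi_i=0$. If $L=L(\mu,B)$, then $x_i^\pm$ commutes
with all $x_k^\mp$, and vanishes for the same reason as $\rho^\pm$. In general
$\Phi_i$ is entire, so $\hbar(\nu,\alpha_i)\in\Lambda$ for every weight $\nu$. If
$\hbar$ has infinite order, $\nu$ and $\nu+\alpha_i$ cannot both be weights.
\end{pf}

\section{Classification of irreducibles I: Constant highest weights}
\label{sec:constant}

In this section $U=\C\Omega$, the $B_i$ are scalar functions $A_i$, and
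$L=L(\mu,A)$.

\subsection{}\label{s:int}

Say that a tuple of divisors $(D_i)$ is of {\em Drinfeld type} if, for each $i$,
\begin{equation}\label{eq:drinfeld}
D_i=\sum_{m=1}^{N_i}\bigl([b_{i,m}-\hbar_i]-[b_{i,m}]\bigr)
\end{equation}
for some points $b_{i,m}$. If $\hbar$ has infinite order, the effective divisor
$\bfb_i=\sum_m[b_{i,m}]$ is determined by $D_i$.

\begin{thm}\hfill
\begin{enumerate}
\item If $\hbar$ has finite order, $L(\mu,A)$ is integrable.
\item If $\hbar$ has infinite order, $L(\mu,A)$ is integrable if, and only if the
divisors of the $A_i$ are of Drinfeld type. If moreover $\g$ is of finite type,
it is then finite--dimensional.
\end{enumerate}
\end{thm}

The proof occupies \ref{s:residue}--\ref{s:finite}.

\subsection{A residue formula}\label{s:residue}

Let $\beta=\sum_jn_j\alpha_j$ have height $n$, and let
$\mathbf i,\mathbf j\in\bfI^n$ be words of weight $\beta$. Write
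$x^+_{\mathbf i}(F)$ for the value of $x_{i_n}^+(w_n)\cdots x_{i_1}^+(w_1)$ on a
test function $F(w_1,\dots,w_n)$. Write $x^-_{\mathbf j}(G)$ for the value of
$x_{j_1}^-(v_1)\cdots x_{j_n}^-(v_n)$ on $G(v_1,\dots,v_n)$. By Proposition
\ref{s:hw}, $L_{\mu-\beta}=0$ if, and only if all the vectors
$x^+_{\mathbf i}(F)x^-_{\mathbf j}(G)\Omega\in\C\Omega$ vanish. We call $j_k$ the
{\em colour} of $v_k$.

Let $\Sigma\subset S$ be a finite set containing $\Sigma_n$. Choose $\epsilon>0$
such that distinct points of
$\bigl(\Sigma\cup\bigcup_{k,l}(\Sigma\pm\hbar_{kl})\bigr)+\Lambda$ are more than
$2\epsilon$ apart. Let $\mathbb D$ be the union of the discs of radius $\epsilon$
centred on $\Sigma$; test functions will be holomorphic on $\mathbb D^n$. Choose
$\epsilon>r_1>\dots>r_n>0$, and let $C_k$ be the union of the circles of radius
$r_k$ centred on $\Sigma$. Define
\begin{gather*}
\omega=\prod_kA_{j_k}(v_k)\prod_{k<l}
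\frac{\theta(v_k-v_l)^{\delta_{j_kj_l}}}{\theta(v_k-v_l+\hbar_{j_kj_l})},\\
R_F=\prod_{\substack{k<l\\ j_k\neq j_l}}\theta(v_k-v_l)
\sum_\sigma F(v_{\sigma^{-1}(1)},\dots,v_{\sigma^{-1}(n)})
\prod_{\sigma(k)<\sigma(l)}
\frac{\theta(v_k-v_l-\hbar_{j_kj_l})}{\theta(v_k-v_l)},
\end{gather*}
where $\sigma$ runs over the permutations such that $i_{\sigma(k)}=j_k$ for
all $k$.

\begin{prop}
$R_F$ is holomorphic on $\mathbb D^n$, and there is a constant $c\neq0$ such that
\begin{equation}\label{eq:residue}
x^+_{\mathbf i}(F)x^-_{\mathbf j}(G)\Omega=
c\Bigl(\oint_{C_1}\cdots\oint_{C_n}G\,R_F\,\omega\;dv_n\cdots dv_1\Bigr)\Omega .
\end{equation}
\end{prop}

\begin{pf}
The sum over $\sigma$ has at most simple poles on the diagonals. It is symmetric
in the variables of a given colour, so it has no pole on $v_k=v_l$ when
$j_k=j_l$. The remaining poles are cancelled by the prefactor.

By (L3) and (L2), $x_i^+(f)x^-_{\mathbf j}(G)\Omega$ is the sum, over the $k$ with
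$j_k=i$, of the vectors obtained by deleting $j_k$ from $\mathbf j$ and replacing
$G$ by
\[
\frac{1}{2\pi\iota\,\theta(\hbar_i)}\oint_{C_k}f(v_k)A_i(v_k)
\prod_{l>k}g_{ij_l}(v_k-v_l)^{-1}\,G\,dv_k .
\]
For $l>k$, this function is holomorphic for $v_l$ on and inside $C_l$, so the
procedure can be iterated. Let $\sigma(k)$ be the step at which $v_k$ is deleted.
The term indexed by $\sigma$ contains the product of the
$g_{j_kj_l}(v_k-v_l)^{-1}$ over the pairs with $k<l$ and $\sigma(k)<\sigma(l)$.
Put $\zeta_{kl}=\theta(v_k-v_l-\hbar_{j_kj_l})/\theta(v_k-v_l)$. Then
$g_{j_kj_l}(v_k-v_l)^{-1}=\zeta_{kl}/\zeta_{lk}$, so that product equals
$\prod_{\sigma(k)<\sigma(l)}\zeta_{kl}\big/\prod_{k<l}\zeta_{lk}$. This gives
\eqref{eq:residue}.
\end{pf}

\subsection{Wheels}\label{s:wheel}

A {\em wheel} is a cyclic sequence of at least two distinct variables such that
$v_k-v_l\equiv\hbar_{j_kj_l}$ whenever $v_l$ follows $v_k$, and no two variables
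of the same colour are congruent.

\begin{lem}
$R_F$ vanishes at every point of $\mathbb D^n$ which contains a wheel.
\end{lem}

\begin{pf}
By continuity, we may assume that the variables outside the wheel are generic.
Each summand of $R_F$, multiplied by the prefactor, is then regular. For every
$\sigma$, some $v_k$ in the wheel is followed by a $v_l$ with
$\sigma(k)<\sigma(l)$. The corresponding summand therefore vanishes.
\end{pf}

\subsection{Sufficient condition}

Fix $i$. Write
\[
A_i(v)=c(v)\prod_{m=1}^N\frac{\theta(v-b_m+\hbar_i)^\delta}{\theta(v-b_m)}
\]
with $c$ entire and $b_m\in S$. Here $\delta=0$ if $\hbar_i$ has finite order
$\ell$, and $\delta=1$ if it has infinite order and \eqref{eq:drinfeld} holds.
Enlarge $\Sigma$ so that it contains the $b_m$. We claim that
\eqref{eq:residue} vanishes as soon as
\begin{equation}\label{eq:bound}
n_i>(\ell-1)\Bigl(N+\sum_{j\neq i}n_j\Bigr),\qquad\text{respectively}\qquad
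n_i>N+\sum_{j\neq i}|a_{ij}|n_j .
\end{equation}
This implies that $L$ is integrable.

Freeze the variables whose colour is not $i$ on their contours. Call
{\em sources} the points $b_m$, and the points $v_l-\hbar_{ij_l}$ for $v_l$
frozen. The integral over the remaining variables is continuous in the frozen
ones, and in the $b_m$ as these move slightly. We may thus assume that the
sources are pairwise distinct modulo $\Lambda+\Z\hbar_i$.

Integrate the variables of colour $i$ in order of decreasing index. We show
inductively that, in each resulting term, the values taken by the integrated
variables form strings
\[
s,\ s-\hbar_i,\ \dots,\ s-(r-1)\hbar_i\pmod\Lambda ,
\]
one for each source $s$, of lengths $r\geq0$. Let $v_k$ be the next variable.
The factors of $\omega$ which couple it to variables of smaller index have no
poles inside $C_k$. Up to a nowhere vanishing function, a source $s$ which is
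either a $b_m$, or comes from a frozen $v_l$ with $l>k$, contributes together
with its string the factor
\[
\frac{1}{\theta(v_k-s)}\prod_{p=0}^{r-1}
\frac{\theta(v_k-s+p\hbar_i)}{\theta(v_k-s+(p+1)\hbar_i)}
=\frac1{\theta(v_k-s+r\hbar_i)} .
\]
The other sources have empty strings so far. Hence all poles are simple, and
each residue lengthens one string by one. When $\delta=1$, the numerator of $A_i$
prevents the string of a $b_m$ from having length greater than one.

The integral is thus a linear combination of values of $R_F$ at such
configurations. In the first case of \eqref{eq:bound}, some string has length at
least $\ell$, and its first $\ell$ terms are a wheel. In the second case, the
string of some frozen variable $w$, of colour $j$, has length at least
$1-a_{ij}$. Since $\hbar_{ij}=a_{ij}\hbar_i/2$, it gives the wheel
\[
w,\quad w-\hbar_{ij},\quad w-\hbar_{ij}-\hbar_i,\quad\dots,\quad w+\hbar_{ij}.
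\]
Lemma \ref{s:wheel} proves the claim.

\subsection{Necessary condition}\label{s:nec}

Assume that $\hbar$ has infinite order and that $L_{\mu-n\alpha_i}=0$. For
$s\leq n$, consider the integral with $s$ variables, all of colour $i$, and put
$\Delta_s(G)=\oint G\omega$. Inductively, $\Delta_s$ is a distribution supported
in $(\Sigma_s)^s$, and $\Delta_0=1$.

For every $b\in\Sigma^s$ there is an $F$ with $R_F(b)\neq0$. Indeed, $R_F$ is
symmetric, and since $\hbar_i$ has infinite order we can reorder $b$ so that
$b_k-b_l\not\equiv\hbar_i$ for $k<l$. Take $F=\prod_{k<l}\zeta_{kl}^{-1}$ on the
polydisc centred at $b$, and $F=0$ on the others. Then $R_F$ is a non--zero
constant near $b$. It follows from \eqref{eq:residue} that
$L_{\mu-s\alpha_i}=0$ if, and only if $\Delta_s=0$.

Let $r<n$ be maximal with $\Delta_r\neq0$. Some polynomial multiple of
$\Delta_r$ is the evaluation at a point $(b_1,\dots,b_r)$. The equation
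$\Delta_{r+1}=0$ then shows that
\[
A_i(v)\prod_{m=1}^r\frac{\theta(v-b_m)}{\theta(v-b_m+\hbar_i)}
\]
has no poles. Its divisor has degree zero, hence is zero, and
\eqref{eq:drinfeld} holds with $N_i=r$.

We also obtain $\hbar(\mu,\alpha_i)\equiv r\hbar_i$. So if $\mu$ is integral,
then $r=\mu(\alpha_i^\vee)$, and $\mu-s\alpha_i$ is a weight exactly for
$0\leq s\leq\mu(\alpha_i^\vee)$.

\subsection{Finite--dimensionality}\label{s:finite}

Let $\hbar$ have infinite order and $L$ be integrable. Multiplying $A_i$ by a
nowhere vanishing function only changes $G$ in \eqref{eq:residue}, so it does not
affect the set of $\beta$ with $L_{\mu-\beta}\neq0$. We may thus assume that
$\mu$ is integral.

Each space $\bigoplus_nL_{\nu+n\alpha_i}$ is a \fd local module for the single
node $i$. By the uniqueness in Proposition \ref{s:hw}, its graded composition
factors are modules $L(\nu',A')$ for that node. By \ref{s:nec}, their sets of
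weights are stable under the reflection in $\alpha_i$. The set of weights of $L$
is therefore stable under the Weyl group. In finite type it is then finite,
being bounded above. This completes the proof of Theorem \ref{s:int}. \qed

\subsection{}\label{s:BK}

For $\g=\sltwo$, an integrable $L(\mu,A)$ is clearly finite--dimensional. In
higher rank we have the following complement, which is not used later.

\begin{prop}
Let $\g$ be simple of finite type. Assume that $\hbar/2$ has odd order $\ell>1$
in $E$, with $\ell$ prime to the dual Coxeter number, and to $3$ in type
$\mathsf G_2$. Then every $L(\mu,A)$ is finite--dimensional.
\end{prop}

\begin{pf}
Let $q$ be a primitive $\ell$th root of unity. Let $\psi_i$ be rational
functions, regular at $0$ and $\infty$, with $\psi_i(0)\psi_i(\infty)=1$. By
\cite[Thm.~6.3]{BK}, the irreducible module over the quantum loop algebra
$U_q(L\g)$ with highest weight $(\psi_i)$ is finite--dimensional. On it, the
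Drinfeld generators define finitely supported distributions
$z^k\mapsto x_{i,k}^\pm$ on $\C^\times$, which satisfy the trigonometric versions
of (L2) and (L3). The proof of \eqref{eq:residue} therefore applies, with
$\theta$ replaced by its trigonometric limit.

Take $\Sigma$ stable under $\hbar/2$ modulo $\Lambda$, and containing
representatives of the zeros and poles of the $A_i$. Choose an injection
$b\mapsto z_b$ of $\Sigma$ into $\C^\times$ which turns translation by $\hbar/2$
into multiplication by $q$. Extend it to small discs by $v\mapsto z_b\e(v-b)$,
and choose $\psi_i$ whose divisor corresponds to that of $A_i$. Each factor in
$\omega$ and $R_F$ then differs from its trigonometric analogue by a nowhere
vanishing function. These functions are absorbed in $F$ and $G$.

If $L$ were infinite--dimensional, the $U_q(L\g)$--module would thus have
non--zero matrix coefficients \eqref{eq:residue} of infinitely many heights. The
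corresponding vectors $x^-_{\mathbf j}(G)\Omega$ would be linearly independent,
since one of height $n$ is killed by any $n+1$ raising operators. This is a
contradiction.
\end{pf}

\section{Classification of irreducibles II: Dynamical highest weights}
\label{sec:dynamical}

\subsection{Classification theorem}\label{s:class}

For $\mu\in\h^*$, let $\mathcal D_\mu$ be the set of Galois orbits of tuples
$D=(D_i)_{i\in\bfI}$, where $D_i$ is a divisor on $E(\overline\K)$ of degree $0$
and sum $-\hbar(\mu,\alpha_i)$. For each orbit, fix a representative $D$, and a
point $o\in\C$ whose class is not in the support of $D$. Let $\K(D)$ be the field
of definition of $D$.

\begin{thm}
Let $\g$ be a symmetrisable Kac--Moody algebra, and $\hbar_i\notin\Lambda$ for
all $i$.
\begin{enumerate}
\item Every irreducible object of $\calO$ has a highest weight. Those of highest
weight $\mu$ are classified by the pairs $(D,M)$, where $D\in\mathcal D_\mu$ and
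$M$ is a simple difference module with coefficients in $\K(D)$. The highest
weight space is $M$.
\item The object labelled by $(D,M)$ is integrable if, and only if $\hbar$ has
finite order or $D$ is of Drinfeld type.
\item If $\g$ is of finite type and $\hbar$ has infinite order, integrable
irreducibles are finite--dimensional.
\end{enumerate}
\end{thm}

The proof is given in \ref{s:tops}--\ref{s:spec}.

\subsection{Tops}\label{s:tops}

A {\em top} of weight $\mu$ is a \fd $\M$--vector space with operators $\sP_i(u)$
of shift $\alpha_i$ and multiplier $\hbar(\mu,\alpha_i)$, which satisfy (E1).

\begin{lem}
An irreducible $V$ has a highest weight $\mu$, and $V_\mu$ is an irreducible top.
Irreducibles with isomorphic tops are isomorphic.
\end{lem}

\begin{pf}
Let $\mu$ be a maximal weight, and $U\subset V_\mu$ a non--zero subspace stable
under the $\sP_i(u)$. By (E3) and (E5), the space generated from $U$ by the
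$\sX_i^-(u)$ is a subobject. So it is $V$, and $U=V_\mu$. If $V$ and $V'$ have
isomorphic tops, the graph of the isomorphism generates in the same way a
subobject of $V\oplus V'$. It contains neither summand, so it meets both
trivially, and it projects onto both.
\end{pf}

\subsection{Existence}\label{s:exist}

Let $U$ be a top of weight $\mu$, and choose $o\in\C$ such that the
$T_i=\sP_i(o)$ are defined and invertible. They make $U$ a difference module, and
the $B_i(u)=\sP_i(u)T_i^{-1}$ are commuting endomorphisms of it. In a basis of
$U$, the matrices $B_i(u,y)$ satisfy (L1) for generic $y$. Put
$L^y=L(\mu,B(\cdot,y))$.

\begin{prop}
There is a representation $V(U)$ with highest weight $\mu$ and top $U$, such that
$\dim_\M V(U)_\nu=\dim_\C L^y_\nu$ for all $\nu$ and generic $y$. It is
irreducible if $U$ is.
\end{prop}

\begin{pf}
The matrix $t_i(y)$ of $T_i$ intertwines $B(\cdot,y-\hbar\alpha_i)$ and
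$B(\cdot,y)$. By Proposition \ref{s:hw}, it extends to an isomorphism
$t_i(y):L^{y-\hbar\alpha_i}\to L^y$, and
$t_i(y)t_j(y-\hbar\alpha_i)=t_j(y)t_i(y-\hbar\alpha_j)$. Consider sections
$f(y)\in L_\nu^y$, defined for generic $y$, with no regularity assumed. Set
\begin{equation}\label{eq:family}
\begin{aligned}
(\sP_i(u)f)(y)&=\Phi_i(u)\,t_i(y)f(y-\hbar\alpha_i),\\
(\sX_i^+(u)f)(y)&=x_i^+\bigl(\kappa(u-\cdot,s_i^+)\bigr)f(y),\\
(\sX_i^-(u)f)(y)&=x_i^-\bigl(\kappa(u-\cdot,s_i^-)\bigr)t_i(y)f(y-\hbar\alpha_i).
\end{aligned}
\end{equation}
Along an orbit of $\hbar Q$, the $t_i$ identify the modules $L^y$ with one
another, and \eqref{eq:family} with \eqref{eq:half}. Hence (E1)--(E5) hold at
every generic $y$. It remains to find sections which form a basis of $L^y_\nu$
for generic $y$, and in which the matrices of \eqref{eq:family} are meromorphic.
Their $\M$--span will be $V(U)$.

We argue by induction on the height of $\mu-\nu$, starting from the basis of $U$.
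Assume that all higher weights have been treated. By (E5), the block matrix
\[
\Gamma(u,v,y)=\bigl(\sX_i^+(u)\sX_j^-(v)\bigr)_{i,j}:\
\bigoplus_jL^{y-\hbar\alpha_j}_{\nu+\alpha_j}\longrightarrow L^y_\nu
\longrightarrow\bigoplus_iL^y_{\nu+\alpha_i}
\]
is meromorphic. As $u$ and $v$ vary, the first arrows are jointly surjective and
the second jointly injective, by Proposition \ref{s:hw}. So $\dim L^y_\nu$ is
the largest size of a minor of $(\Gamma(u_a,v_b,y))_{a,b\geq1}$ which is non--zero
as a function of the $u_a,v_b$. There are countably many minors. This size is
therefore the same number $d$ for all generic $y$.

Choose a $d\times d$ minor, and generic numerical values of the $u_a,v_b$, for
which it is a non--zero element of $\M$. Its columns define sections
$e_1,\dots,e_d$, which are images of earlier basis vectors under operators
$\sX_j^-(v_b)$. Its rows define linear forms $\eta_1,\dots,\eta_d$ on $L^y_\nu$,
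which are coordinates of operators $\sX_i^+(u_a)$. The matrix $(\eta_k(e_l))$ is
meromorphic and generically invertible, so the $e_l$ are a basis for generic $y$.

The vectors $\sX_i^+(u)e_l$ are columns of $\Gamma$, and the forms
$\eta_k\sX_j^-(v)$ are rows of $\Gamma$. Hence the matrices of $\sX_i^+$ from
weight $\nu$, and of $\sX_j^-$ into weight $\nu$, are meromorphic. Relation (E3)
expresses $\sP_i(u)e_l$ in terms of $\sX_j^-$ and of $\sP_i(u)$ in higher weight.
So the matrix of $\sP_i(u)$ is meromorphic too, which completes the induction.

By construction, $V(U)$ is generated by $U$, and no non--zero vector of lower
weight is killed by all $\sX_i^+(u)$. Every non--zero subobject therefore meets
$U$, which gives the last assertion.
\end{pf}

In particular, let $M$ be a difference module and $A$ a scalar highest weight.
The top $M$ with $\sP_i(u)=A_i(u)T_i$ gives the representation
$L(\mu,A)\otimes_\C M$. Its matrices are those of \eqref{eq:half}, tensored with
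$t_i$ for $\sP_i$ and $\sX_i^-$, and with the identity for $\sX_i^+$.

\subsection{}\label{s:rational}

Let $\wp$ be the Weierstrass function of $\Lambda$.

\begin{lem}
A meromorphic function $f(u,y)$ which is elliptic in $u$ lies in
$\M(\wp)\oplus\M(\wp)\wp'$, the function field of $E$ over $\M$.
\end{lem}

\begin{pf}
We may assume that $f$ is even in $u$. For generic $y$, it is a rational function
of $\wp$. For some $d$, the set of $y$ for which its degree is at most $d$ is not
contained in a countable union of hypersurfaces. The Wronskian in $u$ of the
functions $\wp^k$ and $f\wp^k$, $0\leq k\leq d$, vanishes for these $y$, hence
identically. These functions are thus linearly dependent over $\M$.
\end{pf}

\subsection{Proof of Theorem \ref{s:class} (1)}

By \ref{s:tops} and \ref{s:exist}, we have to classify irreducible tops. Let $U$
be one, and let $\F$ be the $\K$--algebra generated by the values of the $B_i(u)$.
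It is commutative, and \fd by \ref{s:diffmod}. Its elements commute with all
$\sP_i(u)$, so the non--zero ones are invertible, and $\F$ is a field. Since
$\sP_i(u)=B_i(u)T_i$, $U$ is a simple difference module with coefficients in $\F$.

Fix a non--zero function $f_i(u)$ with multiplier $\hbar(\mu,\alpha_i)$. By Lemma
\ref{s:rational}, we can write
\[
B_i/f_i=\frac{P_1(\wp)+\wp'P_2(\wp)}{p(\wp)},
\]
where $P_1,P_2$ are polynomials with coefficients in $\operatorname{End}_\M(U)$,
and $p$ is a monic scalar polynomial of least degree. This expression is unique,
and $B_i$ commutes with the $T_j$, so $p$ has coefficients in $\K$. Evaluating at
sufficiently many points shows that $P_1,P_2$ have coefficients in $\F$. Thus
$B_i/f_i$ is a rational function on $E$ over $\F$.

After embedding $\F$ in $\overline\K$, $B_i$ has a divisor $D_i$, of degree $0$
and sum $-\hbar(\mu,\alpha_i)$. The Galois orbit of $D$ depends neither on the
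embedding nor on $o$. We now take for $o$ the point fixed in \ref{s:class}. This
is allowed, as $B_i$ is regular and non--zero there. Then $B_i$ is determined by
$D_i$ and $B_i(o)=1$. Hence there is a unique embedding which gives the chosen
representative $D$, and its image is $\K(D)$. We have attached a pair $(D,M)$ to
the isomorphism class of $U$, from which $U$ can be recovered.

Conversely, given $(D,M)$, Abel's theorem provides a unique $B_i$ over
$\overline\K$ with the required multiplier, divisor $D_i$, and $B_i(o)=1$. By
uniqueness, it is defined over $\K(D)$. An automorphism which fixes the values of
the $B_i$ fixes $D$, so these values generate $\K(D)$. The operators
$\sP_i(u)=B_i(u)T_i$ therefore make $M$ an irreducible top with invariants
$(D,M)$. \qed

\subsection{Proof of Theorem \ref{s:class} (2) and (3)}\label{s:spec}

Write $\F=\K(\zeta)$. Let $k_0\subset\C$ be a countable field over which $E$, the
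point $\hbar$, and the points of the divisors of the $f_i$ are defined. Let
$\K_0\subset\K$ be a countable extension of $k_0$ over which the minimal
polynomial of $\zeta$, and the expressions of the $B_i/f_i$ in terms of $\zeta$,
are defined. For generic $y$, evaluation at $y$ is a $k_0$--embedding
$\K_0\to\C$.

The matrix $\zeta(y)$ is then killed by a separable polynomial, so it is
diagonalisable. Consequently $L^y$ is a direct sum of modules $L(\mu,A)$, one for
each vector in an eigenbasis. Each eigenvalue extends the evaluation map to an
embedding $\overline{\K_0}\to\C$, and the divisors of the corresponding $A_i$ are
the images of the $D_i$.

The induced homomorphism $E(\overline{\K_0})\to E(\C)$ is injective and fixes
$\hbar$. If $\hbar$ has infinite order, the points $b_{i,m}$ in
\eqref{eq:drinfeld} are $\Z\hbar_i$--translates of points in the support of
$D_i$. So $D$ is of Drinfeld type if, and only if its image is. Both assertions
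now follow from Theorem \ref{s:int} and Proposition \ref{s:exist}. \qed

\subsection{}\label{s:conseq}

Suppose that $\hbar$ has infinite order and $\mu$ is integral. Then
\eqref{eq:drinfeld} is a Galois equivariant bijection between the tuples $D$ of
Drinfeld type, and the tuples $\bfb$ of effective divisors with
$\deg\bfb_i=\mu(\alpha_i^\vee)$. This proves the first assertion of Theorem
\ref{i:main}.

For $\g=\sltwo$ we use Praagman's theorem \cite{Pr}: if $t(y)$ is an invertible
matrix of meromorphic functions on $\C$, the equation $f(y+1)=t(y)f(y)$ has a
meromorphic fundamental solution. So every difference module $M$ is trivial. If
$M$ has coefficients in $\F$, its invariant vectors form an $\F$--vector space,
and $M$ is simple exactly when that space has dimension one. This completes the
proof of Theorem \ref{i:main}.

The next statement contains Theorem \ref{i:torsion}, and recovers the
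classification of \cite{GTL}.

\begin{cor}
The irreducible objects of $\eL$ are the integrable ones for which $D$ is defined
over $\C$ and $M=\M$.
\end{cor}

\begin{pf}
On the top of such an object, the matrices $\Phi_i(u)$ do not depend on $y$. They
have a common complex eigenvector, which spans the top by Lemma \ref{s:tops}. So
$D$ is defined over $\C$, and $M$ is trivial by \ref{s:diffmod}. Conversely, an
integrable $\M\otimes L(\mu,A)$ lies in $\eL$ by Lemma \ref{s:P2}.
\end{pf}

In finite type, we write $\eV(\bfb)\otimes M$ for $L(\mu,A)\otimes_\C M$, where
$\mu(\alpha_i^\vee)=\deg\bfb_i$ and
$A_i(u)=\prod_m\theta(u-b_{i,m}+\hbar_i)/\theta(u-b_{i,m})$, with $b_{i,m}\in S$.

\section{Difference modules}\label{sec:diff}

From now on $\g$ is simple, of finite type and rank $r$, and $\hbar$ has infinite
order. A difference module is {\em periodic} if it has a basis in which the $t_i$
are $P^\vee$--periodic.

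\subsection{}\label{s:trivial}

\begin{thm}
If $\hbar$ is real, every periodic difference module is trivial.
\end{thm}

Identify the module with $\M^n$ by means of such a basis. For an irreducible
hypersurface $Z\subset\h^*$, let $\M_Z\subset\M$ be the discrete valuation ring of
functions with no pole along $Z$. We shall construct $\M_Z$--lattices
$M_Z\subset\M^n$ such that
\begin{itemize}
\item[(a)] $T_\beta M_Z=M_{Z+\hbar\beta}$ for all $\beta\in Q$;
\item[(b)] $M_Z=\M_Z^n$ outside a locally finite set of hypersurfaces.
\end{itemize}

Let us first deduce the theorem. Let $\mathcal F$ be the sheaf of those local
combinations of elements of $\M^n$, with holomorphic coefficients, whose
coordinates in a basis of $M_Z$ have no pole along $Z$, for every $Z$. By (b),
$\mathcal F$ locally lies between $h\calO_{\h^*}^n$ and $h^{-1}\calO_{\h^*}^n$ for
a non--zero holomorphic function $h$, and is cut out by finitely many
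divisibility conditions. It is therefore coherent of rank $n$. By (a), it
descends to the Stein manifold $\h^*/\hbar Q\cong(\C^\times)^r$. By Cartan's
Theorem A, a coherent sheaf on a Stein manifold is generated by its global
sections. These are invariant vectors, and they span $\M^n$.

\subsection{Construction of the lattices}

Call $Z$ {\em bad} if the matrix of some $T_i^{\pm1}$, or its inverse, has a pole
along $Z$. Bad hypersurfaces form a locally finite, $P^\vee$--stable set. The
group $Q$ acts, by translations by $\hbar Q$, on the classes $[Z]$ of
hypersurfaces modulo $P^\vee$. Over an orbit with no bad class, we take
$M_Z=\M_Z^n$.

Let $\operatorname{Im}:\h^*\to\h^*_\R$ be the imaginary part. If
$C\subset\h^*_\R$ is compact, so is $\operatorname{Im}^{-1}(C)/P^\vee$, and it
meets finitely many bad classes. Since $\hbar$ is real, translation by $\hbar Q$
preserves $\operatorname{Im}$. Hence each orbit contains finitely many bad
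classes, and finitely many orbits containing one meet
$\operatorname{Im}^{-1}(C)$. It thus suffices to achieve (a) and (b) over one
such orbit $\mathfrak o\cong Q/Q_0$.

Regard $\mathfrak o$ as the Cayley graph of $Q/Q_0$ for the generators
$\alpha_i$, and delete its bad vertices. Let $\mathcal C$ be an infinite
connected component of what remains. We claim that
\begin{equation}\label{eq:transport}
T_\beta\,\M_Z^n=\M_{Z+\hbar\beta}^n\qquad\text{whenever }
[Z],[Z+\hbar\beta]\in\mathcal C .
\end{equation}
This is clear if $\beta$ is read along a path in $\mathcal C$, so we may assume
that $\beta\in Q_0$. Write $\beta$ as a word in the generators. The closed path
defined by this word avoids the bad vertices for all but finitely many starting
points. So \eqref{eq:transport} holds at some vertex of $\mathcal C$. Since the
$T_i$ commute, it propagates along the edges of $\mathcal C$.

By \eqref{eq:transport}, the formula $M_Z=T_\beta\M^n_{Z-\hbar\beta}$, for any
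$\beta$ with $[Z-\hbar\beta]\in\mathcal C$, defines lattices which satisfy (a)
and are standard over $\mathcal C$. We now choose $\mathcal C$.

If $Q/Q_0$ has rank at least two, its Cayley graph has one end. We can take
$\mathcal C$ with finite complement, and (b) follows.

Otherwise $Q_0$ has rank at least $r-1$. Let $[Z]\in\mathfrak o$ and
$\beta\in Q_0$. The analytic set $Z+P^\vee$ is stable under
$(\Z+\hbar\Z)\beta$. As $\hbar$ is irrational, it is stable under $\R\beta$, hence
under $\C\beta$. It follows that $Q_0$ has rank $r-1$, and that $Z$ is a
hyperplane $\{\xi=c\}$, where $\xi$ is a linear form with $\xi(Q)=\Z$. The
hypersurfaces over $\mathfrak o$ are
\[
Z_{m,k}=\{\xi=c+m+k\hbar\},\qquad m\in\xi(P^\vee),\quad k\in\Z ,
\]
and each $m$ labels one $Q$--orbit of hypersurfaces. On that orbit, use the
component containing all $k\ll0$ if $m\hbar\geq0$, and the component containing
all $k\gg0$ if $m\hbar<0$. There is then a $k_0$ such that $M_{Z_{m,k}}$ is
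standard unless $|k|\leq k_0$, or $m$ and $k\hbar$ do not have opposite signs.
Among these exceptional pairs, only finitely many satisfy any given bound on
$|m+k\hbar|$. This proves (b), and Theorem \ref{s:trivial}. \qed

\subsection{}\label{s:nontrivial}

Assume now that $\hbar\notin\R$. Let $\wp_\hbar$ be the Weierstrass function of
the lattice $\Z+\hbar\Z$. Let $\vartheta$ be an entire, $1$--periodic function
whose zeros are simple and form this lattice.

\begin{prop}
If $r\geq2$, then for every $n\geq1$ there are uncountably many non--isomorphic
simple difference modules of dimension $n$ whose matrices $t_i$ are entire,
$P^\vee$--periodic, and generically invertible on each hyperplane
$(y,\alpha_i)=\mathrm{const}$.
\end{prop}

\begin{pf}
Fix a node $1\in\bfI$. Choose linear forms $\xi\neq0$ and $\eta$, integral on
$P^\vee$, such that $\xi(\alpha_1)=0$ and $\eta\pm\xi$ are positive on all simple
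roots. For $2s\notin\Z+\hbar\Z$, set
\[
c_i(y)=\prod_{\chi=\eta\pm\xi}\ \prod_{k=0}^{\chi(\alpha_i)-1}
\vartheta(\chi(y)-k\hbar),\qquad
f_s=\frac{\wp_\hbar(\xi)-\wp_\hbar(s)}{\wp_\hbar(\xi)-\wp_\hbar(\eta)}\in\K .
\]
The product $c_i(y)c_j(y-\hbar\alpha_i)$ is symmetric in $i,j$. Let $J$ be the
companion matrix of $X^n-f_s$. Then $t_1=c_1J$, and $t_i=c_i$ for $i\neq1$, define
a periodic difference module $M_s$.

The poles of $f_s$ are simple and lie along $\eta\pm\xi\in\Z+\hbar\Z$, so $t_1$
is entire. The zeros of $\det t_i$ are level sets of $\eta\pm\xi$ and, if $i=1$,
possibly of $\eta$ and $\xi$. None of these forms is proportional to
$(\cdot,\alpha_i)$.

The hyperplane $Z_s=\{\xi=s\}$ is stable under $\hbar\alpha_1$. So
$\ord_{Z_s}\det t_1$ is independent of the basis, for any difference module. For
$M_{s'}$ it equals $1$ if $s'=\pm s$ modulo $\Z+\hbar\Z$, and $0$ otherwise. This
gives uncountably many isomorphism classes.

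Finally, the matrix of $T_1^n$ on $M_s$ is a scalar of order $1$ along $Z_s$. Let
$w\in\bigwedge^m\M^n$ span the top exterior power of a submodule of dimension $m$,
and write $T_1w=cw$. Comparing the least orders along $Z_s$ of the coordinates of
$T_1^nw$ and $w$ gives $m=n\ord_{Z_s}c$. Hence $m=0$ or $m=n$.
\end{pf}

\section{The periodic category}\label{sec:periodic}

We now prove Theorem \ref{i:periodic}. Representations are \fd with integral
weights. Since $\hbar$ has infinite order, we may take $S$ stable under
translation by $\pm\hbar/2$, and we do so.

\subsection{Constant poles}\label{s:poles}

Say that $V$ has {\em constant poles} if, for generic $y$, the poles in $u$ of the
matrices of $\sP_i(u),\sX_i^\pm(u)$ lie in a fixed finite subset of $E$. This
property does not depend on the basis, and passes to subquotients.

\begin{lem}
Every object of $\ReL$ has constant poles.
\end{lem}

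\begin{pf}
Let $y$ be generic, and $b$ a pole of $v\mapsto\sX_j^\pm(v)$ at $y$. By (E3) with
$u$ generic, $b$ is also a pole at every point of $y+\hbar Q$. So the set of
$\lambda$ for which $(b,\lambda)$ lies in the polar set of $\eX_j^\pm$ contains a
coset of $\hbar Q$. This set is analytic, and stable under each
$\Lambda\alpha_i$ by (P2).

A $\Lambda$--stable analytic subset of $\C$ which contains $\Z\hbar$ is all of
$\C$. Applying this in each direction $\alpha_i$ in turn, we find that
$\{b\}\times\h^*$ is polar. There are finitely many such $b$ modulo $\Lambda$.
By (E5) with $u$ generic, the poles of $\sP_j(v)$ are among those of
$\sX_j^-(v)$.
\end{pf}

\subsection{Irreducible objects}\label{s:irrper}

Let $V$ be irreducible with constant poles, and let $(\bfb,M)$ be its label. The
poles of the divisors $D_i$ lie in $E(\C)$. In any coset of $\Z\hbar_i$ which
meets $\bfb_i$, the last point of $\bfb_i$ is a pole of $D_i$. Hence $\bfb$ is
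defined over $\C$, and $V\cong\eV(\bfb)\otimes M$. This proves Theorem
\ref{i:periodic} (1).

If $V\in\ReL$, then $M$ is periodic by (P1). If $\hbar$ is real or $\g=\sltwo$,
$M$ is therefore trivial, by Theorem \ref{s:trivial} or \ref{s:conseq}. In the
remaining cases, take $M$ as in Proposition \ref{s:nontrivial}. Then
$\eV(\bfb)\otimes M$ is irreducible and satisfies (P1). Its currents $\eX_i^\pm$
have the same polar sets as those of $\eV(\bfb)$, so it satisfies (P2) by Lemma
\ref{s:P2}. Together with Corollary \ref{s:conseq}, this proves Theorem
\ref{i:periodic} (3).

\subsection{Separating the shifts}\label{s:separate}

Let $V\in\ReL$ be arbitrary. By Lemma \ref{s:poles}, we can define
$\sx_j^\pm(f)=\sum_{b\in S}\Res_{v=b}f(v)\sX_j^\pm(v)$. Taking residues in (E3)
and (E5) shows that $\sP_i$ and $\sx_j^\pm$ satisfy (L2) and (L3). The following
factorisation plays the role of the second gauge transformation of
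\cite[\S8.3]{GTL}.

\begin{prop}
We have $\sP_i(u)=\Phi_i^0(u)T_i$, where $\Phi_i^0(u)$ is $\M$--linear, and the
$T_i$ are independent of $u$ and commute with each other and with all
$\Phi_j^0(u)$ and $\sx_j^\pm(f)$. All these operators commute with the
translations by $P^\vee$.
\end{prop}

\begin{pf}
Choose $o$ generic, and put $B_i(u)=\sP_i(u)\sP_i(o)^{-1}$. By \ref{s:irrper},
the composition factors of $V$ are of the form $\eV(\bfb)\otimes M$. By (L2) and
the stability of $S$, the joint eigenvalues of the $B_i(u)$ are therefore of the
form $A_i(u)/A_i(o)$, where $A_i(u)=\prod_{c\in S}\theta(u-c)^{m_{i,c}}$ and the
$m_{i,c}$ are integers. On the corresponding generalised eigenspace,
\[
B_i(u)=\frac{A_i(u)}{A_i(o)}\exp n_i(u),
\]
where $n_i$ is nilpotent and elliptic, with constant poles.

Let $H_i=\sP_i'\sP_i^{-1}=A_i'/A_i+n_i'$. For generic $u$, choose a branch of
$\log\theta(u-t)$ near each point $t=c$ of $S$, and set
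\[
Y_i(u)=\sum_{c\in S}\Res_{t=c}\ \log\theta(u-t)\,H_i(t),\qquad
\Phi_i^0(u)=\exp Y_i(u).
\]
Integration by parts shows that the contribution of $n_i'$ to $Y_i$ is
$\sum_c\Res_{t=c}\frac{\theta'}{\theta}(u-t)n_i(t)$. This is an elliptic function
with the same principal parts as $n_i$, so it equals $n_i(u)-C_i$ with $C_i$
independent of $u$. Hence $\Phi_i^0(u)=A_i(u)\exp(n_i(u)-C_i)$, and
$T_i=\Phi_i^0(u)^{-1}\sP_i(u)$ does not depend on $u$.

Like the $B_i(u)$, the operators $\Phi_i^0(u)$ commute with each other, with all
$\sP_j(v)$, and with the translations by $P^\vee$. Finally, differentiating (L2)
gives
\[
[H_i(t),\sx_j^\pm(f)]=\pm\sx_j^\pm\bigl(\partial_t\log g_{ij}(t-\cdot)\,f\bigr).
\]
Since $S\pm\hbar_{ij}=S$, summing residues yields
$[Y_i(u),\sx_j^\pm(f)]=\pm\sx_j^\pm(\log g_{ij}(u-\cdot)f)$. Thus $\Phi_i^0$
satisfies (L2), as does $\sP_i$, and $T_i$ commutes with $\sx_j^\pm(f)$.
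\end{pf}

\subsection{Real $\hbar$}

Assume that $\hbar$ is real, and keep the notation of \ref{s:separate}. The $T_i$
make each weight space a periodic difference module. By Theorem \ref{s:trivial},
$V=\M\otimes_\K W$, where $W$ is the space of invariant vectors. The operators
$\Phi_i^0(u)$ and $\sx_i^\pm(f)$ act $\K$--linearly on $W$, and span a \fd complex
vector space. Let $\rho(y)$ be the tuple formed by the matrices of a basis of that
space, in a weight basis of $W$.

Translation by $\gamma\in P^\vee$ acts semilinearly on $W$ and commutes with these
operators. So for generic $y_0$, the tuple $\rho(y)$ is conjugate to $\rho(y_0)$,
by a graded matrix, at every point $y$ of $y_0+P^\vee+\hbar Q$. This set is dense
in $y_0+\h^*_\R$, and hence lies in no hypersurface.

Consider the linear system $\varphi\rho=\rho(y_0)\varphi$, for a graded matrix
$\varphi$ over $\K$. Outside a hypersurface, the solutions of its specialisation
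at $y$ are the values of solutions over $\K$. It therefore has an invertible
solution. In other words, $W$ has a weight basis in which all $\Phi_i^0(u)$ and
$\sx_i^\pm(f)$ have matrices independent of $y$.

In this basis the matrix of $T_i$ is the identity, so that of $\sP_i(u)$ is
independent of $y$. The matrix of $\sX_i^\pm(u)$ is determined by its multiplier
and its principal parts, and is thus given by \eqref{eq:half}. The proof of Lemma
\ref{s:P2} only uses (L1) and (L3) when $\hbar$ has infinite order, so (P1) and
(P2) hold. Hence $V$ is isomorphic to an object of $\eL$.

\subsection{Non--real $\hbar$}

To finish the proof of Theorem \ref{i:periodic} (2), we need, for
$\hbar\notin\R$, an object of $\ReL$ which is not isomorphic to one of $\eL$. If
$r\geq2$, it is provided by \ref{s:irrper}. Let $\g=\sltwo$, with simple root
$\alpha$.

Choose $b_1,b_2\in S$, distinct modulo $\Lambda+\Z\hbar$. Consider the space with
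basis $w_J$, $J\subset\{1,2\}$, where $w_J$ has weight $(1-|J|)\alpha$. A direct
check shows that the following formulae define a local module:
\begin{align*}
\Phi(u)w_J&=\prod_{k\notin J}\frac{\theta(u-b_k+\hbar)}{\theta(u-b_k)}
\prod_{k\in J}\frac{\theta(u-b_k-\hbar)}{\theta(u-b_k)}\;w_J,\\
x^+(f)w_J&=\sum_{k\in J}f(b_k)\prod_{l\notin J}
\frac{\theta(b_k-b_l+\hbar)}{\theta(b_k-b_l)}\;w_{J\setminus k},\\
x^-(f)w_J&=\sum_{k\notin J}f(b_k)\prod_{l\in J}
\frac{\theta(b_k-b_l-\hbar)}{\theta(b_k-b_l)}\;w_{J\cup k}.
\end{align*}
Relations (E1)--(E5) for the associated representation are identities in
$b_1,b_2$. They remain valid over $\M[\varepsilon]/(\varepsilon^2)$ if $b_k$ is
replaced by $b_k+c_k\varepsilon$ with $c_k\in\K$. Take $c_1=1$ and
$c_2=\wp_\hbar((y,\alpha))$. We obtain a representation $V$ of dimension eight
over $\M$.

Use the basis $1,\ \vartheta((y,\alpha))^{-2}\varepsilon$ of
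$\M[\varepsilon]/(\varepsilon^2)$. Multiplication by $c_k\varepsilon$ then has an
entire periodic matrix. So does the shift by $\hbar\alpha$, whose matrix is
moreover invertible everywhere. The currents of $V$ are thus periodic, and have
the same polar sets as when $\varepsilon=0$. By Lemma \ref{s:P2}, $V\in\ReL$.

On the highest weight space of $V$, the coefficient of $(u-b_k)^{-2}$ in the
linear operator $\sP'(u)\sP(u)^{-1}$ is $-c_k\varepsilon$. These two non--zero
operators are proportional, with the non--constant ratio $c_2$. This is
impossible in an object of $\eL$, where both have constant matrices. The proof of
Theorem \ref{i:periodic} is complete. \qed

\end{document}
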